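\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\W}{\mathcal W}
\newcommand{\tr}{\operatorname{tr}}
\title{A short proof of P\'olya's conjecture for\\
Neumann eigenvalues of spherical shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Y.~Li's theorem that spherical shells and balls
satisfy the strict Neumann P\'olya inequality, in all dimensions $d\ge2$,
for all radii and at all positive energies. We split each angular
multiplicity into two parts and use a raising operator to compare one part
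with a Dirichlet problem. For $d\ge3$, the two parts are tested with cosines
and sines, whose oscillations cancel on the shell and leave exactly the Weyl
term. For $d=2$, they form the even and odd parts of one Schr\"odinger
operator on the line. The proof needs no Bessel phase estimates, lattice
point bounds or numerical case checks.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

The Neumann half of P\'olya's conjecture \cite{Polya1954,Polya1961} says that
the eigenvalue counting function of a Euclidean domain never falls below its
Weyl term. Li \cite{LiShells} recently proved it, with strict inequality, for
all spherical shells. This paper gives a different and much shorter proof.

For $d\ge2$ and $0<r<R$, put $\Omega_{r,R}=\{x\in\mathbb R^d:r<|x|<R\}$, and
let $\Omega_{0,R}$ be the ball of radius $R$. We list the Neumann eigenvalues
with multiplicity as $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ and set
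\[
 N^<_{\Omega_{r,R}}(\Lambda)=\#\{j\ge0:\lambda_j<\Lambda\}.
\]

\subsection{The inequality for shells and balls}

\begin{theorem}[Strict P\'olya inequality]\label{thm:main}
Let $d\ge2$ and $0\le r<R$. Then
\begin{equation}\label{eq:polya}
 N^<_{\Omega_{r,R}}(\Lambda)>
 \frac{(R^d-r^d)\Lambda^{d/2}}{2^d\Gamma(d/2+1)^2}
 \qquad(\Lambda>0).
\end{equation}
Equivalently,
\begin{equation}\label{eq:polya-eig}
 \lambda_k<\left(\frac{2^d\Gamma(d/2+1)^2\,k}{R^d-r^d}\right)^{2/d}
 \qquad(k\ge1).
\end{equation}
\end{theorem}

This is \cite[Theorem~1.1 and Corollary~1.2]{LiShells}. The further results
of that paper, on the size of the surplus and on the removal of small holes,
are not reproved here.

\subsection{Previous work}

For domains that tile, the Neumann conjecture is due to P\'olya
\cite{Polya1961} and Kellner \cite{Kellner}. For general domains, Kr\"oger
\cite{Kroger} proved it up to a dimensional factor by averaging over plane
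waves. Laptev \cite{Laptev} used such averaged bounds to treat products.

Filonov, Levitin, Polterovich and Sher settled the disk \cite{FLPSdisk}.
Balls in higher dimensions were settled by the same authors \cite{FLPSballs}
and independently by Li \cite{LiBalls}, and planar annuli by Dai and Sun
\cite{DaiSun}. These proofs estimate Bessel phases and lattice sums at high
frequency and treat the remaining frequencies separately. Tang and Wang
\cite{TangWang} proved the strict inequality for simply connected planar
Lipschitz domains. That class contains the disk but not annuli.

The closest work is \cite{LiShells}, which contains the only earlier proof we
know for shells with $d\ge3$. It combines phase bounds, a comparison of
inverse actions and several families of trial functions, and it has separate
numerical estimates for $d=2$, $d=3$, $d=4$ and $d\ge5$. We use no result
from these papers on P\'olya's conjecture. We do follow \cite{LiShells} in
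summing over the angular degree first, in bounding multiplicities by pairing
factors, and in treating thin shells by a constant trial function and
H\"older's inequality.

Our other tools are classical. The raising operator comes from the Bessel
recurrence and the commutation method \cite{Deift}; its case of degree zero
appears in \cite[Lemma~2.1]{DaiSun} and \cite[Lemma~4.2]{LiShells}. The idea
of turning Dirichlet functions into Neumann trial functions by a first-order
operator goes back to Payne \cite{Payne} and Levine--Weinberger \cite{LW}.
The Riccati identity \eqref{eq:soliton} is that of the one-soliton potential
\cite{Bargmann}. Section~\ref{sec:variational} combines Kr\"oger's averaging
with the Araki--Lieb--Thirring inequality \cite{LT,Araki}. The planar case
uses an inequality of Glaser--Grosse--Martin \cite{GGM} and Schmincke
\cite{Schmincke}.

\subsection{Proof strategy and organization}

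Let $n_\ell$ be the number of radial Neumann eigenvalues below the given
energy in angular degree $\ell$. Pascal's rule writes the full count as
$\sum_\ell a_\ell(n_\ell+n_{\ell+1})$, with binomial coefficients $a_\ell$.
The partial sums of the $a_\ell$ are at least their Weyl approximation, so
nothing is lost to rounding in the angular variable. What remains is the
shift from $\ell$ to $\ell+1$. We remove it by showing that $n_{\ell+1}$
dominates a count in degree $\ell$ with a Dirichlet condition on the outer
sphere. For $d\ge3$ this Dirichlet problem lives on the shell with its hole
filled by an explicit cap.

Section~\ref{sec:comparison} carries out this reduction.
Section~\ref{sec:variational} bounds the resulting Neumann and Dirichlet
eigenvalue sums. The oscillating terms in the two bounds have opposite signs,
and Section~\ref{sec:proof} adds the bounds to prove the theorem.
Appendix~\ref{app:planar} recalls the proof of the one-dimensional inequality
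used for $d=2$, because we need its strict form.

\section{The paired radial comparison}\label{sec:comparison}

\subsection{Normalization and the radial forms}

Put
\[
 K=R\sqrt\Lambda,\qquad \mu=r\sqrt\Lambda,\qquad p=d-1,\qquad
 q_\ell=\ell(\ell+p-1).
\]
After a dilation, the radii are $\mu$ and $K$ and the energy is one. Denote
the left side of \eqref{eq:polya} by $N$ and the right side by $\W$. The beta
integral and the duplication formula give
\begin{equation}\label{eq:weyl}
 I:=\int_0^1(1-\xi^2)^{p/2}\,d\xi=\frac{\pi\,d!}{2^{d+1}\Gamma(d/2+1)^2},
 \qquad\text{so}\qquad
 p!\,\W=\frac{2I}{\pi}\int_\mu^Kt^p\,dt.
\end{equation}

All functions below are real. For an integer $\ell\ge0$, consider the form
\[
 \E_\ell(u)=\int_\mu^K\Bigl(u'^2+\frac{q_\ell}{t^2}u^2-u^2\Bigr)t^p\,dt
\]
on the locally absolutely continuous functions for which each term is
integrable. Let $n_\ell$ be the largest dimension of a space on which
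$\E_\ell$ is negative definite. By the min--max principle, $n_\ell$ is the
number of radial Neumann eigenvalues below one in degree $\ell$. In
particular it is finite.

\subsection{Angular multiplicities}

Set $a_\ell=\binom{\ell+p-1}{p-1}$ for $\ell\ge0$ and $a_{-1}=0$. The space of
spherical harmonics of degree $\ell$ has dimension $a_\ell+a_{\ell-1}$.
Separation of variables therefore gives
\begin{equation}\label{eq:paired}
 N=\sum_{\ell\ge0}a_\ell\,(n_\ell+n_{\ell+1}).
\end{equation}

\begin{lemma}[The angular sum]\label{lem:angular}
For every $z>0$,
\[
 \sum_{\ell:\,q_\ell<z}a_\ell\ge\frac{z^{p/2}}{p!}.
\]
\end{lemma}
\begin{proof}
Let $m$ be the least nonnegative integer with $q_m\ge z$. The sum equals
$m(m+1)\cdots(m+p-1)/p!$. The square of this numerator is
$\prod_{i=0}^{p-1}(m+i)(m+p-1-i)\ge q_m^p\ge z^p$.
\end{proof}

\subsection{Raising the angular degree}

Put
\[
 \beta_\ell=\ell\mu^{p-1}-\frac{\mu^{p+1}}{\ell+p}.
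\]

\begin{lemma}[From Dirichlet to Neumann]\label{lem:raise}
Let $U$ be a linear space of functions $u\in C^1[\mu,K]$ with $u(K)=0$. If
$d=2$ and $\mu=0$, assume also that they vanish near zero. Suppose that
\begin{equation}\label{eq:raise-hyp}
 \E_\ell(u)+\beta_\ell\,u(\mu)^2<0\qquad(u\in U,\ u\ne0).
\end{equation}
Then $\dim U\le n_{\ell+1}$.
\end{lemma}
\begin{proof}
Write $L=\ell+p$, and use the norm and inner product of
$L^2((\mu,K),t^p\,dt)$. For a nonzero $u\in U$, define
\[
 M=\|u\|^2+\frac{\mu^{p+1}}Lu(\mu)^2,\qquad
 w=\frac\ell tu-u',\qquad
 v(t)=t^{-L}\Bigl(\frac{\mu^{L+1}}Lu(\mu)+\int_\mu^ts^Lu(s)\,ds\Bigr).
\]
Then $v'+Lv/t=u$ and $v(\mu)=\mu u(\mu)/L$, so the linear map $u\mapsto v$ is
injective. Both $v/t$ and $v'$ are bounded, also when $\mu=0$.

Expanding the square and integrating the cross term by parts, we get
\[
 \|w\|^2=\|u'\|^2+q_\ell\|u/t\|^2+\ell\mu^{p-1}u(\mu)^2 .
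\]
Hence \eqref{eq:raise-hyp} says that $\|w\|^2<M$. Next, integrate the identity
$(t^puv)'=t^p(u^2-wv)$ over $(\mu,K)$. Since $u(K)=0$, this gives
$\langle w,v\rangle=M$. By the Cauchy--Schwarz inequality,
\[
 \|v\|^2>M .
\]
Finally, $L(L-p+1)=q_{\ell+1}$. Expanding $\|v'+Lv/t\|^2=\|u\|^2$ in the same
way gives
\[
 \|v'\|^2+q_{\ell+1}\|v/t\|^2
 =\|u\|^2+L\mu^{p-1}v(\mu)^2-LK^{p-1}v(K)^2\le M .
\]
Thus $\E_{\ell+1}(v)<0$, and $\E_{\ell+1}$ is negative definite on the image
of $U$.
\end{proof}

\subsection{Filling the hole}

From here to the end of Section~\ref{sec:variational}, assume $d\ge3$. The
coefficient $\beta_\ell$ does not depend linearly on $q_\ell$. To obtain a
single eigenvalue problem for all $\ell$, we continue the radius function
into the hole.

Put $\tau(t)=t$ on $[\mu,K]$. If $\mu=0$, put $t_0=0$. If $\mu>0$, continue
$\tau$ to the left of $\mu$ as the solution of
\begin{equation}\label{eq:cap}
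 \tau'=\sqrt{1+\frac4{d^2}\bigl(\mu^2-\mu^{2-d}\tau^d\bigr)},
 \qquad\tau(\mu)=\mu .
\end{equation}
The right side is at least one for $0\le\tau\le\mu$. Hence $\tau$ reaches
zero at some point $t_0\in[0,\mu)$. We call $(t_0,\mu)$ the \emph{cap}.

\begin{lemma}[Energy of the cap]\label{lem:cap}
If $\mu>0$, then for every $\ell\ge0$ and $u\in C^1[t_0,\mu]$,
\[
 \int_{t_0}^\mu\Bigl(u'^2+\frac{q_\ell}{\tau^2}u^2-u^2\Bigr)\tau^p\,dt
 \ge\beta_\ell\,u(\mu)^2 .
\]
\end{lemma}
\begin{proof}
Put
\[
 \theta=\frac{d-2}d,\qquad \nu=\ell+\frac{d-2}2,\qquad
 A=\mu^{2-d}\tau^d,\qquad B=\frac d2\,\tau' .
\]
Equation \eqref{eq:cap} reads $B^2=d^2/4+\mu^2-A$. It follows that
$\tau A'=2AB$ and $\tau B'=-A$. Therefore $X=\nu-A/(\nu+B)$ satisfies
\begin{equation}\label{eq:soliton}
 \tau X'+X^2=\nu^2-2A .
\end{equation}
Let $Z=X-\theta B$. Since $(p-1)\tau'=2\theta B$ and
$\nu^2-\theta^2d^2/4=q_\ell$, we obtain
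\begin{equation}\label{eq:riccati}
 \begin{split}
 \tau Z'+Z^2+(p-1)\tau'Z&=\tau X'+X^2+\theta A-\theta^2B^2\\
 &=q_\ell-\bigl[\theta^2\mu^2+(1-\theta)(2+\theta)A\bigr].
 \end{split}
\end{equation}

We claim that the bracket is at least $\tau^2$. As
$\mu^{2\theta}A^{1-\theta}=\tau^2$, the weighted arithmetic--geometric mean
inequality bounds the bracket below by
$\theta^\theta(2+\theta)^{1-\theta}\tau^2$. The constant is at least one,
because
\[
 \theta\log\frac1\theta\le(1-\theta)\frac{1+\theta}2
 \le(1-\theta)\log(2+\theta).
\]
The first inequality is the trapezoid bound for $\int_\theta^1dx/x$. For the
second, $\log(2+\theta)-(1+\theta)/2$ is concave and is positive at
$\theta=0$ and $\theta=1$.

Now expand $\int_{t_0}^\mu(u'-Zu/\tau)^2\tau^p\,dt\ge0$ and integrate the
cross term by parts. There is no boundary term at $t_0$, since $Z$ is bounded
and $\tau^{p-1}$ vanishes there. The result is
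\[
 \int_{t_0}^\mu\Bigl(u'^2+\frac{\tau Z'+Z^2+(p-1)\tau'Z}{\tau^2}\,u^2\Bigr)
 \tau^p\,dt\ge\mu^{p-1}Z(\mu)u(\mu)^2 .
\]
By \eqref{eq:riccati} and the claim, the numerator is at most
$q_\ell-\tau^2$. At $t=\mu$ we have $A=\mu^2$ and $B=d/2$, so
$Z(\mu)=\ell-\mu^2/(\ell+p)$ and $\mu^{p-1}Z(\mu)=\beta_\ell$.
\end{proof}

\subsection{The counting reduction}

We now fix the energy and take the angular eigenvalue as the spectral
parameter. Put $J_+=(\mu,K)$, $J_-=(t_0,K)$ and
\[
 \mathcal H_\pm=L^2(J_\pm,\tau^{p-2}dt),\qquad
 \Q_\pm(u)=\int_{J_\pm}(u^2-u'^2)\,\tau^p\,dt .
\]
The domains of these forms are $\mathcal D_+=C^1[\mu,K]$ and
$\mathcal D_-=\{u\in C^1[t_0,K]:u(K)=0\}$. The forms are bounded above by
$K^2\|u\|^2_{\mathcal H_\pm}$. They are closable, since $\tau$ is continuous
and positive inside $J_\pm$. Let $H_\pm$ be the associated self-adjoint
operators in $\mathcal H_\pm$.

\begin{proposition}\label{prop:reduction}
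The positive spectrum of $H_\pm$ consists of finitely many eigenvalues
$z_j^\pm$, listed with multiplicity, and
\begin{equation}\label{eq:reduction}
 p!\,N\ge\sum_j(z_j^+)^{p/2}+\sum_j(z_j^-)^{p/2}.
\end{equation}
\end{proposition}
\begin{proof}
Let $m_\ell^\pm$ be the dimension of the spectral subspace of $H_\pm$ for
$(q_\ell,\infty)$. By the min--max principle, it is the supremum of the
dimensions of subspaces of $\mathcal D_\pm$ on which
$q_\ell\|u\|_{\mathcal H_\pm}^2-\Q_\pm(u)$ is negative definite.

For the plus sign this form is $\E_\ell$, so $m_\ell^+\le n_\ell$. For the
minus sign it is at least $\E_\ell(u)+\beta_\ell u(\mu)^2$. This is
Lemma~\ref{lem:cap} if $\mu>0$, and is an equality if $\mu=0$. Restriction to
$[\mu,K]$ is therefore injective on any negative subspace, and the image
satisfies \eqref{eq:raise-hyp}. Lemma~\ref{lem:raise} gives
$m_\ell^-\le n_{\ell+1}$.

The case $\ell=0$ proves the first assertion. By \eqref{eq:paired},
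\[
 N\ge\sum_{\ell\ge0}a_\ell(m_\ell^++m_\ell^-)
  =\sum_\pm\sum_j\ \sum_{\ell:\,q_\ell<z_j^\pm}a_\ell ,
\]
and Lemma~\ref{lem:angular} gives \eqref{eq:reduction}.
\end{proof}

\section{Variational estimates}\label{sec:variational}

We use the Araki--Lieb--Thirring inequality \cite{LT,Araki}: if $P$ and $S$
are bounded nonnegative operators on a Hilbert space and $s\ge1$, then
\begin{equation}\label{eq:ALT}
 \tr\bigl[(P^{1/2}SP^{1/2})^s\bigr]\le\tr\bigl[P^{s/2}S^sP^{s/2}\bigr].
\end{equation}
Put $\gamma=p/2\ge1$ and
\[
 G(\xi)=(1-\xi^2)^{\gamma-1}\bigl(1+(p-1)\xi^2\bigr),\qquad
 \Phi(y)=\int_0^1G(\xi)\cos(2\xi y)\,d\xi .
\]

\subsection{Cosine and sine trials}

\begin{proposition}\label{prop:trace}
For each choice of sign,
\begin{equation}\label{eq:trace}
 \sum_j(z_j^\pm)^{\gamma}>
 \frac1\pi\int_{J_\pm}\bigl[I\pm\Phi(K-t)\bigr]\tau^p\,dt .
\end{equation}
\end{proposition}
\begin{proof}
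Fix the sign and drop it from the notation. For $0<\xi<1$, write $b=1-\xi^2$
and $y=K-t$. Let $e_\xi\in\mathcal D$ be $\sqrt{2/\pi}\cos\xi y$ for the plus
sign and $\sqrt{2/\pi}\sin\xi y$ for the minus sign. Choose orthonormal
eigenfunctions $\psi_j$ of $H$ for the eigenvalues $z_j$.

\emph{Averaging.}
The spectral theorem gives
\[
 \Q(e_\xi)\le\sum_jz_j\langle e_\xi,\psi_j\rangle_{\mathcal H}^2 .
\]
Equality forces $e_\xi$ to lie in the span of the $\psi_j$ and $\ker H$. This
span has finite dimension, because elements of $\ker H$ solve a second-order
differential equation. The $e_\xi$ are linearly independent, so equality
occurs for at most finitely many $\xi$. Thus
\begin{equation}\label{eq:average}
 \int_0^1b^{\gamma-1}\Q(e_\xi)\,d\xi<\sum_jz_jg_j,\qquad
 g_j:=\int_0^1b^{\gamma-1}\langle e_\xi,\psi_j\rangle_{\mathcal H}^2\,d\xi .
\end{equation}

\emph{Duality.}
We claim that
\begin{equation}\label{eq:duality}
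 \gamma\sum_jz_jg_j\le\sum_jz_j^\gamma
 +(\gamma-1)\int_0^1\!\!\int_Jb^\gamma e_\xi^2\,\tau^p\,dt\,d\xi .
\end{equation}
The functions $e_\xi$, $\xi>0$, define the unitary cosine or sine transform
on $L^2(-\infty,K)$. On this space, let $S$ multiply the transform by
$b^{\gamma-1}\mathbf1_{(0,1)}(\xi)$, and let $P$ be multiplication by
$\tau^{p-2}\mathbf1_J$. The functions $\phi_j=\tau^{(p-2)/2}\psi_j$, extended
by zero, are orthonormal in $L^2(-\infty,K)$, and
\[
 g_j=\langle P^{1/2}SP^{1/2}\phi_j,\phi_j\rangle .
\]
If $p=2$, then $P$ and $S$ are projections. Hence $g_j\le1$, which proves
\eqref{eq:duality}. If $p>2$, take $s=\gamma/(\gamma-1)=p/(p-2)$. Jensen's
inequality and \eqref{eq:ALT} give
\[
 \sum_jg_j^s\le\tr\bigl[(P^{1/2}SP^{1/2})^s\bigr]
 \le\|S^{s/2}P^{s/2}\|_{\mathrm{HS}}^2
 =\int_0^1\!\!\int_Jb^\gamma e_\xi^2\,\tau^p\,dt\,d\xi .
\]
Now \eqref{eq:duality} follows from Young's inequality
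$\gamma z_jg_j\le z_j^\gamma+(\gamma-1)g_j^s$.

\emph{Evaluation.}
By \eqref{eq:average} and \eqref{eq:duality},
\[
 \sum_jz_j^\gamma>\int_J\int_0^1b^{\gamma-1}
 \bigl[\gamma(e_\xi^2-e_\xi'^2)-(\gamma-1)b\,e_\xi^2\bigr]d\xi\;\tau^p\,dt .
\]
We have $\pi e_\xi^2=1\pm\cos2\xi y$ and
$\pi e_\xi'^2=\xi^2(1\mp\cos2\xi y)$. The inner integrand is therefore
$\pi^{-1}[b^\gamma\pm G(\xi)\cos2\xi y]$, which gives \eqref{eq:trace}.
\end{proof}

\subsection{The oscillating term}

\begin{lemma}\label{lem:kernel}
For $y>0$, one has $|\Phi(y)|\le3/(2y)$. In particular, $\Phi(y)<I$ when
$y\ge\pi/(2I)$.
\end{lemma}
\begin{proof}
For $0\le\xi<1$, Bernoulli's inequality gives
\[
 1+(p-1)\xi^2\le2\bigl(1+(\gamma-1)\xi^2\bigr)\le2(1-\xi^2)^{1-\gamma},
\]
so $0<G\le2$. Also $G(0)=1$, and $\log G$ is a concave function of $\xi^2$.
Each set $\{G>c\}$ is thus an interval, and it starts at zero if $c<1$. The
integral of $\cos2\xi y$ over this interval has modulus at most $1/(2y)$ for
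$0<c<1$, and at most $1/y$ for $1\le c<2$. Integration in $c$ proves the
first assertion. The second follows because $3<\pi$.
\end{proof}

\section{Proof of the strict inequality}\label{sec:proof}

\subsection{Dimensions at least three}

\begin{proposition}\label{prop:high}
If $d\ge3$ and $0\le\mu<K$, then $N>\W$.
\end{proposition}
\begin{proof}
Put $h=K-\mu$, and suppose first that $h\ge\pi/(2I)$. Add the two
inequalities \eqref{eq:trace}. On $(\mu,K)$ the terms containing $\Phi$
cancel, so \eqref{eq:reduction} and \eqref{eq:weyl} give
\[
 p!\,N>p!\,\W+\frac1\pi\int_{t_0}^\mu\bigl[I-\Phi(K-t)\bigr]\tau^p\,dt .
\]
On the cap, $K-t\ge h$. The last integral is therefore nonnegative by
Lemma~\ref{lem:kernel}.

If $h<\pi/(2I)$, test $\Q_+$ with the constant function. By H\"older's
inequality, the largest eigenvalue $z$ of $H_+$ satisfies
\[
 z\ge\frac{h^{-1}\int_\mu^Kt^p\,dt}{h^{-1}\int_\mu^Kt^{p-2}\,dt}
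 \ge\Bigl(\frac1h\int_\mu^Kt^p\,dt\Bigr)^{2/p}.
\]
Then \eqref{eq:reduction} and \eqref{eq:weyl} give
$p!\,N\ge h^{-1}\int_\mu^Kt^p\,dt>p!\,\W$.
\end{proof}

\subsection{Planar annuli and disks}

For $d=2$, no cap is needed, and the following inequality replaces
Proposition~\ref{prop:trace}. Its non-strict form is in
\cite{GGM,Schmincke}.

\begin{lemma}\label{lem:schmincke}
Let $V$ be a real measurable function on $\mathbb R$ with
$|V(s)|\le Ce^{-c|s|}$ for some $C,c>0$. Suppose that $V$ is continuous near
zero and not differentiable at zero. If $-\nu_j^2$, with $\nu_j>0$, are the
negative eigenvalues of $-d^2/ds^2-V$, then
\[
 \sum_j\nu_j>\frac14\int_{\mathbb R}V\,ds .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:planar}.
\end{proof}

\begin{proposition}\label{prop:planar}
If $d=2$ and $0\le\mu<K$, then $N>\W$.
\end{proposition}
\begin{proof}
Let $V(s)=K^2e^{-2|s|}$ where $Ke^{-|s|}>\mu$, and $V(s)=0$ elsewhere. Then
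$\int V=K^2-\mu^2=4\W$, and Lemma~\ref{lem:schmincke} applies. Let $m_\ell^+$
and $m_\ell^-$ count the eigenvalues of $-d^2/ds^2-V$ below $-\ell^2$ with
even and odd eigenfunctions, respectively.

For an even or odd $w\in C_c^\infty(\mathbb R)$, put $u(t)=w(\log(K/t))$ on
$(0,K]$. This function vanishes near zero, and
\begin{align*}
 \frac12\int_{\mathbb R}\bigl(w'^2+\ell^2w^2-Vw^2\bigr)ds
 &=\E_\ell(u)+\int_0^\mu\Bigl(u'^2+\frac{\ell^2}{t^2}u^2\Bigr)t\,dt\\
 &\ge\E_\ell(u)+\ell\,u(\mu)^2 ,
\end{align*}
because the last integrand is at least $\ell(u^2)'$. Consider a space of such
$w$, of one parity, on which the left side is negative definite. The map
$w\mapsto u|_{[\mu,K]}$ is injective on it, and $\E_\ell$ is negative definite
on the image. For even functions this gives $m_\ell^+\le n_\ell$. For odd
functions we also have $u(K)=0$. Since $\beta_\ell\le\ell$,
Lemma~\ref{lem:raise} gives $m_\ell^-\le n_{\ell+1}$.

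In the plane, $a_\ell=1$ for all $\ell\ge0$. Hence \eqref{eq:paired} and
Lemma~\ref{lem:schmincke} yield
\[
 N\ge\sum_{\ell\ge0}\#\{j:\nu_j>\ell\}=\sum_j\lceil\nu_j\rceil
 >\frac14\int_{\mathbb R}V\,ds=\W .\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:high} and~\ref{prop:planar} prove \eqref{eq:polya}.
At most $k$ eigenvalues are smaller than $\lambda_k$, so \eqref{eq:polya}
with $\Lambda=\lambda_k$ gives \eqref{eq:polya-eig}. Conversely, let
$\Lambda>0$ and $k=N^<_{\Omega_{r,R}}(\Lambda)$. Then $k\ge1$ and
$\Lambda\le\lambda_k$, so \eqref{eq:polya-eig} gives \eqref{eq:polya}.
\end{proof}

\section{Conclusion and further questions}

The proof compares two consecutive angular degrees with a Neumann problem and
a Dirichlet problem in a single degree. The boundary terms of these two
problems cancel, so no lower bound for the boundary surplus is needed. This
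is why low and high frequencies need no separate treatment.

For the same reason, the argument as written does not give the surplus of
boundary order proved in \cite{LiShells}. Lemma~\ref{lem:raise} discards the
term $LK^{p-1}v(K)^2$. One may ask whether keeping it leads to a short proof
of that refinement.

\appendix
\section{The one-dimensional inequality}\label{app:planar}

\begin{proof}[Proof of Lemma~\ref{lem:schmincke}]
We follow Schmincke's commutation argument \cite{Schmincke}. Since $V$ decays
exponentially, there are finitely many negative eigenvalues. If there is at
least one, let $-\nu^2$ be the lowest, let $\psi>0$ be its eigenfunction, and
put $f=\psi'/\psi$. Then $f'+f^2=\nu^2-V$. At each end of the line $\psi$ is
a multiple of the decaying Jost solution, so $f\to\mp\nu$ exponentially as
$s\to\pm\infty$. With $D=d/ds-f$,
\[
 D^*D=-\frac{d^2}{ds^2}-V+\nu^2,\qquad
 DD^*=-\frac{d^2}{ds^2}-\widetilde V+\nu^2,
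\]
where
\[
 \widetilde V=V+2f'=2(\nu^2-f^2)-V .
\]
The operators $D^*D$ and $DD^*$ have the same nonzero eigenvalues. The second
has no kernel, because $1/\psi\notin L^2$. Passing from $V$ to $\widetilde V$
thus removes the eigenvalue $-\nu^2$ and keeps the other negative
eigenvalues. Moreover, $\int\widetilde V=\int V-4\nu$. The function
$\widetilde V$ decays exponentially, and $\widetilde V+V$ is $C^1$ near zero.
Hence $\widetilde V$ again satisfies the hypotheses of the lemma.

After finitely many steps we reach a potential $V_*$ that satisfies these
hypotheses, with
\[
 -\frac{d^2}{ds^2}-V_*\ge0,\qquad \int V_*=\int V-4\sum_j\nu_j .
\]
Take $\chi,\phi\in C_c^\infty(\mathbb R)$ with $\chi=1$ near zero. Test the
operator with $\chi(s/n)+\varepsilon\phi(s)$ and let $n\to\infty$. This gives
\[
 \int V_*(1+\varepsilon\phi)^2\le\varepsilon^2\int\phi'^2
 \qquad(\varepsilon\in\mathbb R),
\]
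so $\int V_*\le0$. If $\int V_*=0$, the term linear in $\varepsilon$ must
vanish for every $\phi$, and then $V_*=0$ almost everywhere. This is
impossible, since $V_*$ is continuous near zero and not differentiable at
zero. Therefore $\int V_*<0$.
\end{proof}

\begingroup\small\raggedright
\endgroup
\end{document}
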